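# Consistent Learning of Bounded-Degree Block Models and Graphons from Weak Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider learning the kernel (graphon) of a random graph from one sample of bounded average degree. When all vertices have the same expected degree, the best known method recovers only the part of the kernel whose eigenvalues exceed the Kesten–Stigum threshold. We show that one such nontrivial eigenvalue is generically enough to learn the whole kernel in polynomial time, even at infinite rank. For block models, the method also finds the number of blocks and has error $n^{-1/2+o(1)}$. We further prove that, outside an explicit null set of equal-degree block models, the information-theoretic threshold for learning equals the threshold for weak recovery. For these models, this answers a question of Abbe. The method takes an idea from adaptive approximate message passing: a noisy estimate of the hidden variables can identify the model even when the law of the noise is unknown.

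## I. Introduction

Consider a graph on $n$ vertices with independent hidden labels $X_1,\dots,X_n$, in which each pair $uv$ is joined with probability $W(X_u,X_v)/n$. We observe the graph once and wish to learn the kernel $W$. When the labels take $k$ values, this is the sparse stochastic block model, and the unknowns are the block proportions $\pi$ and the connectivity matrix $Q$.

This problem precedes most inference on sparse networks, since belief propagation requires the parameters as input [1]. It cannot be solved by first recovering the labels, because a constant fraction of the vertices are isolated. Abbe's survey [2] lists it as an open problem: under what conditions can the general sparse block model be learned, efficiently or information-theoretically?

The difficult case is the *homogeneous* one, in which every label has the same expected degree $d$. Local statistics then reveal only $d$. The strongest result is due to Abbe, Li and Sly [3]. They estimate the projection of $W$ onto the eigenvalues that satisfy the Kesten–Stigum (KS) condition $\mu^2>d$, assuming these eigenvalues are simple. Their estimate is consistent only if *every* nonzero eigenvalue satisfies the condition.

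To go further, we use an idea of Kamilov, Rangan, Fletcher and Unser [4] from generalized linear models. Their message passing iterates behave like the true signal seen through a noisy channel. Treating the channel as a nuisance parameter, they learn the model exactly, although the iterates remain noisy. We treat any weak estimate of the labels in the same way. Our contributions are the following.

- **A reduction from learning to weak recovery.** Weak label estimates, combined with tree counts on held-out edges, determine all of the kernel that they generate under multiplication and the action of $W$ (Theorem 1).
- **A polynomial-time algorithm for all bounded kernels.** Its limiting error is never larger than that of [3], and it needs neither equal degrees nor simple eigenvalues. For generic homogeneous models the error vanishes as soon as $\mu_2^2>d$ (Theorem 2 and Section V).
- **The information-theoretic threshold.** For generic block models, including generic homogeneous ones, maximum likelihood (ML) is consistent above the weak recovery threshold. Below it, learning is impossible (Theorem 3).

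### A. Related Literature

With diverging degrees, consistent graphon estimation is well understood [5]. Results on ML estimation [6] and on selecting the number of blocks [7] also assume diverging degrees. At bounded degree, cycle counts learn symmetric block models above the KS threshold [8], [9], and moment methods apply when the blocks have different expected degrees [10].

Edge splitting followed by weighted star counts is due to [3]. We replace the stars by arbitrary trees. The relation between tree densities and quotients of a kernel belongs to the theory of fractional isomorphism [11], [12].

Self-avoiding paths were used for weak recovery by Massoulié [13] and by Hopkins and Steurer [14]. Abbe and Sandon [9] combine walks of different lengths to cancel large eigenvalues. Spectral methods find the eigenvectors above the KS threshold in low-rank models [15]–[17]. We give a direct argument that covers all bounded kernels.

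Mossel, Sly and Sohn [18] proved that weak recovery and detection have the same threshold, and that the model is contiguous to an Erdős–Rényi graph below it. The negative half of Theorem 3 uses their truncated second moment argument. The positive half is the new part.

### B. Outline of the Paper

Section II reviews the model, and Section III describes the algorithm. The theorems are stated in Section IV and applied to examples in Section V. Section VI lists what remains open. The proofs are in the appendices.

## II. Review of Sparse Kernel Models

### A. Kernels and Block Models

Let $\Omega$ be a standard probability space and $M\ge2$ an integer. A *kernel* is a symmetric measurable function $W:\Omega^2\to[0,M]$. The labels are i.i.d. points of $\Omega$. Given the labels, the edges of $G$ are independent, with probabilities $W(X_u,X_v)/n$.

The operator $Tf(x)=\int W(x,y)f(y)\,dy$ has eigenvalues $\|T\|=\mu_1\ge|\mu_2|\ge\cdots$, with $\sum_i\mu_i^2\le M^2$. For an eigenvalue $\mu\ne0$, we always use the bounded version $Tf/\mu$ of an eigenfunction $f$. The kernel is homogeneous if $T1=d$ is constant, in which case $\mu_1=d$.

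We measure error by the usual pseudometric
$$\delta_2(W,W')=\inf\big(\mathbb E|W(X_1,X_2)-W'(X_1',X_2')|^2\big)^{1/2}.$$
Here $(X_1,X_1')$ and $(X_2,X_2')$ are independent samples from a coupling of the two label spaces, and the infimum is over couplings.

A *block model* $\theta=(\pi,Q)$ has $\Omega=[k]$, proportions $\pi_a>0$, and a matrix $W=Q$ with distinct rows. We write $P_\theta$ for the law of $G$.

### B. Generated Algebras

**Definition 1.** For a set $F$ of bounded functions, let $\mathcal A(F)$ be the smallest linear space that contains $1$ and $F$ and is closed under products and under $T$. Let $W_F$ be the orthogonal projection of $W$ onto the closed span of $\{h\otimes h':h,h'\in\mathcal A(F)\}$ in $L^2(\Omega^2)$.

In a block model, $\mathcal A(F)$ consists of the functions that are constant on the classes of some partition of $[k]$. A partition is *equitable* if this space of functions is invariant under $T$.

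**Definition 2.** A block model with $k\ge2$ is *primitive* if it has no equitable partition with between $2$ and $k-1$ classes.

In a primitive model, $\mathcal A(F)=\mathbb R^k$ as soon as $\mathcal A(F)$ contains a nonconstant function.

Primitivity is generic. Fix $\pi$ and a partition with between $2$ and $k-1$ classes. Equitability is a linear condition on the space of symmetric matrices $Q$ with $Q\pi$ constant. To see that it is not vacuous, take $f\ne0$ constant on classes and orthogonal to $1$, and take $g\neq0$ orthogonal to all functions constant on classes. Then $f\otimes g+g\otimes f$ lies in the space and violates the condition. Hence the primitive models with invertible $Q$ form an open dense set of full measure, both among homogeneous models and among all models.

### C. Weak Recovery

For $s\in[-1,1]^n$, let $\bar s(a)$ be the average of $s$ over block $a$, taken to be zero for an empty block. Define
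$$\operatorname{rec}_n(\theta)=\sup_s\ \mathbb E_\theta\big[\max_a\bar s(a)-\min_a\bar s(a)\big],$$
where $s$ ranges over randomized functions of $G$. These may depend on $\theta$ and need not be efficient. Weak recovery means that this quantity does not tend to zero, so that some two blocks can be told apart better than by chance.

Since edges can be deleted at random, $\operatorname{rec}_n(\pi,tQ)$ is nondecreasing in $t$. The *weak recovery threshold* is the infimum of the $t$ for which $\limsup_n\operatorname{rec}_n(\pi,tQ)>0$.

## III. Adaptive Moment Fitting

We place each edge of $G$ independently in a graph $G_2$ with probability $\varepsilon\in(0,1)$, and otherwise in a graph $G_1$. *Seeds* are vectors $s_1,s_2,\ldots\in[-1,1]^n$ computed from $G_1$ and independent randomness. We assume no model for their errors.

On $\mathbb R^n$ we use the inner product $\langle x,y\rangle_n=n^{-1}\sum_vx(v)y(v)$ and its norm $\|\cdot\|_n$. Set
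$$W_n(u,v)=W(X_u,X_v),\qquad T_nx(u)=\frac1n\sum_vW_n(u,v)x(v),\qquad h^X(v)=h(X_v).$$

### A. Tree Moments

A *marked tree* $\tau$ is a rooted tree with $|\tau|$ vertices in which some non-root leaves $a$ carry a positive integer mark $j(a)$. Its *feature* and *moment* are
$$\varphi_\tau(v)=\frac1{n^{|\tau|-1}}\sum_{\iota:\,\iota(\mathrm{root})=v}\ \prod_{ab\in E(\tau)}W_n(\iota a,\iota b)\prod_{a\text{ marked}}s_{j(a)}(\iota a),\qquad m_\tau=\langle1,\varphi_\tau\rangle_n,$$
where $\iota$ ranges over all maps $V(\tau)\to[n]$.

The features include $1$ and $T_ns_j$. They are closed under products, by merging roots, and under $T_n$, by adding a new root. Each feature depends on $v$ only through $X_v$ and is bounded by $M^{|\tau|}$.

The features are not observed, but their moments can be estimated by
$$\widehat m_\tau=\frac1{n\varepsilon^{|\tau|-1}}\sum_\iota\ \prod_{a\text{ marked}}s_{j(a)}(\iota a).\tag{1}$$
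This sum is over injective homomorphisms $\iota:\tau\to G_2$ whose image vertices all have $G_2$-degree at most $D$.

Let $\mathcal T_K$ be the set of marked trees with at most $K$ vertices and marks at most $K$. Write $\varphi(v)=(\varphi_\tau(v))_{\tau\in\mathcal T_K}$ and $\Phi_K\alpha=\sum_\tau\alpha_\tau\varphi_\tau$. Every moment of the empirical law of $\varphi(v)$ is a tree moment. So are the entries of the matrices
$$\Sigma_{\tau\tau'}=\langle\varphi_\tau,\varphi_{\tau'}\rangle_n,\qquad B_{\tau\tau'}=\langle\varphi_\tau,T_n\varphi_{\tau'}\rangle_n.$$

**Algorithm 1 (adaptive moment fitting).**

1. Split $G$ into $G_1$ and $G_2$, and compute the seeds $s_1,\dots,s_K$.
2. Compute (1) for all trees with at most $JK$ vertices and marks at most $K$.
3. Form the estimates $\widehat\Sigma$ and $\widehat B$, and set $\widehat H=(\widehat\Sigma+I/K)^{-1}\widehat B(\widehat\Sigma+I/K)^{-1}$. If the inverse does not exist, set $\widehat H=0$.
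4. By linear programming, find a distribution $\widehat P$ on a finite grid in $[-M^K,M^K]^{\mathcal T_K}$ whose moments of degree at most $J$ are closest, in maximum norm, to the estimated moments of $\varphi(v)$.
5. Return $\widehat W(y,y')=y^{\mathsf T}\widehat Hy'$ with label distribution $\widehat P$.

We take $D=\lceil\log_2n\rceil$. The values of $K$ and $J$ and the size of the grid grow slowly with $n$, as specified in Appendix A.

### B. Seeds from Filtered Path Counts

Fix a rational margin $\eta\in(0,1]$ and set
$$\varepsilon=\frac\eta{4M},\qquad\omega=\frac{\eta}{6(M^2+2)},\qquad\nu=n-n^{2/3}.$$
A *cutoff* is a number $\rho\in\{1,1+3\omega,1+6\omega,\dots\}$ with $\rho+3\omega\le M$. For each cutoff, let $\mathbb D_0=\{z\in\mathbb C:|z|\le\rho+\omega\}$. Let $\mathbb D_\pm$ be the closed discs with diameters $\pm[\rho+2\omega,M+\omega]$. Appendix B constructs a real polynomial $p(z)=\sum_{\ell\ge1}c_\ell z^\ell$ of degree $O(\log n)$ such that
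$$|p|\le1/n\ \text{ on }\mathbb D_0,\qquad|p-1|\le1/n\ \text{ on }\mathbb D_+\cup\mathbb D_-.\tag{2}$$

Draw $N\sim\mathrm{Poisson}(\nu)$ and keep the first $N$ vertices of $G_1$. Let $Y^{(\ell)}_{uv}$ count the self-avoiding paths with $\ell$ edges from $u$ to $v$ in this subgraph. Define the symmetric matrix
$$Y=\sum_{\ell\ge1}c_\ell Y^{(\ell)},\tag{3}$$
padded with zeros to size $n\times n$.

The expected number of paths involved is at most $2nM^{\deg p}$, so they can be listed in polynomial time. We set $Y=0$ if $N>n$ or if there are more than $n^2M^{\deg p}$ paths. Both events have vanishing probability.

Let $e_1,e_2,\dots$ be eigenvectors of $Y$, orthonormal for $\langle\cdot,\cdot\rangle_n$ and ordered by decreasing absolute eigenvalue. Put $e_j=0$ for $j>n$. The *path seeds* are
$$s_{\rho,j,b}=\max\{-1,\min\{1,e_j/b\}\},\qquad j,b=1,2,\dots,$$
with the triples $(\rho,j,b)$ listed in any fixed order.

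### C. Relation to Adaptive GAMP

In the adaptive generalized approximate message passing (GAMP) method of [4], state evolution gives the law of an iterate in terms of the model and a few unknown channel parameters. Consistency follows if the model is identifiable whatever those parameters are.

Here the held-out edges take the place of state evolution. For a block model, the limits of (1) depend only on $\theta$ and on the block averages $\bar s_j$, which play the role of the channel. Primitivity supplies the identifiability condition.

## IV. Asymptotic Consistency

Throughout, $W$ is fixed and $n\to\infty$. Running times count real arithmetic operations, with symmetric eigendecomposition treated as a polynomial-time step.

### A. General Seeds

**Definition 3.** A bounded function $h$ is *reachable* if, for every $\gamma>0$, there is a $K_0$ with the following property. For all large $n$, with probability at least $1-\gamma$, some $\alpha$ satisfies
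$$\|\alpha\|_1\le K_0,\qquad\|h^X-\Phi_{K_0}\alpha\|_\infty\le\gamma.$$

The coefficients $\alpha$ need not be known. Nor do the seeds need to be accurate, since they enter the features only through the averages $T_ns_j$.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$ and any rule for computing seeds. If every function in $F$ is reachable, then Algorithm 1 satisfies*
$$\delta_2(\widehat W,W)\le\|W-W_F\|_2+o_P(1).$$

*Proof:* See Appendix A.

### B. Consistency in Polynomial Time

Let $F_\eta$ be the set of eigenfunctions whose eigenvalues satisfy $|\mu|\ge\sqrt{\mu_1}+\eta$, and write $W_\eta=W_{F_\eta}$. Only finitely many eigenvalues satisfy the KS condition $\mu^2>\mu_1$. For small $\eta$, the set $F_\eta$ therefore contains all of their eigenfunctions.

**Theorem 2.** *With path seeds, Algorithm 1 takes only $G$, $M$ and $\eta$ as input and runs in time $n^{C(M,\eta)}$.*

*(a) For every kernel $W\le M$, all functions in $F_\eta$ are reachable, and*
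$$\delta_2(\widehat W,W)\le\|W-W_\eta\|_2+o_P(1).$$

*(b) Suppose $W$ is a block model with $\mathcal A(F_\eta)=\mathbb R^k$. With probability tending to one, the estimates (1) yield in polynomial time the exact value of $k$, and $(\pi,Q)$ up to relabeling with error $n^{-1/2+o(1)}$.*

*Proof:* See Appendices B and C.

The truncation of $W$ to the eigenfunctions in $F_\eta$ lies in the subspace that defines $W_\eta$. For small $\eta$, the bound in (a) is thus at most the limiting error of [3]. Their algorithm is faster, running in time $O(n\log n)$.

**Corollary 1.** *A primitive block model is learned in polynomial time, with error $n^{-1/2+o(1)}$, if it is not homogeneous or if $\mu_2^2>\mu_1$.*

Indeed, $T1$ is nonconstant in the first case. In the second, $F_\eta$ contains a nonconstant function for small $\eta$.

For homogeneous models with $\mu_2^2<\mu_1$, even distinguishing $G$ from an Erdős–Rényi graph is conjectured to be computationally hard [1]. There is low-degree evidence for hardness in this regime [14], [19], [20]. Under that conjecture, the threshold in Corollary 1 is optimal.

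### C. The Information-Theoretic Threshold

Let $\Theta$ be the compact set of pairs $(\pi',Q')$ on $k$ blocks with $\pi'_a\ge1/M$ and $1/M\le Q'_{ab}\le M$. Repeated rows are allowed in $\Theta$. The ML estimate maximizes $P_{\theta'}(G)$ over $\theta'\in\Theta$.

**Assumption 1.** The true model $\theta=(\pi,Q)\in\Theta$ is primitive, and $Q$ is invertible.

**Theorem 3.** *Let Assumption 1 hold, and let $n\to\infty$ along any fixed infinite set of integers.*

*(a) If $\liminf\operatorname{rec}_n(\pi,tQ)>0$ for some $t\in(0,1)$, then the ML estimate converges in probability to $\theta$, up to relabeling.*

*(b) If $\operatorname{rec}_n(\pi,tQ)\to0$ for some $t>1$, then $\theta$ is homogeneous, say of degree $d$. Moreover, no estimator is consistent at infinitely many of the models*
$$\theta^\lambda=\big(\pi,\ \lambda Q+(1-\lambda)d\,\mathbf 1\mathbf 1^{\mathsf T}\big),\qquad0<\lambda\le1.$$

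*Proof:* See Appendix D.

The models $\theta^\lambda$ are homogeneous, satisfy Assumption 1, and approach $\theta$ as $\lambda\to1$. Part (b) therefore rules out learning on every neighborhood of $\theta$.

So learning and weak recovery have the same threshold as $Q$ is scaled. As in [18], the threshold is defined by a limit superior. Above it, (a) gives consistency along the same values of $n$ for which weak recovery holds.

## V. Examples

### A. A Three-Block Model

Take $\pi$ uniform and
$$Q=\frac d6\begin{pmatrix}13&1&4\\1&8&9\\4&9&5\end{pmatrix}.$$
This model is homogeneous, with eigenvalues $d$, $11d/18$ and $-d/6$. It is primitive because its three off-diagonal values are distinct. The consistency result of [3] requires $d>36$. Corollary 1 requires only $d>324/121\approx2.68$.

### B. Geometric Kernels

Let $\Omega$ be a unit sphere and $W(x,y)=\psi(\langle x,y\rangle)$, with $\psi$ bounded, nonnegative and measurable. Let $Z$ be one coordinate of a uniform point. The degree is $\mathbb E\psi(Z)$, and the linear functions have eigenvalue $\mathbb E[Z\psi(Z)]$. Polynomials are dense in $L^2(\Omega)$, so the whole kernel is learned whenever
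$$\big(\mathbb E[Z\psi(Z)]\big)^2>\mathbb E\psi(Z).$$
For example, on the circle with $\psi=2d\,\mathbf 1\{Z>0\}$, the condition is $d>\pi^2/4$. This kernel has repeated eigenvalues, and infinitely many nonzero eigenvalues below the KS threshold. The algorithm is not told that the model is geometric.

### C. Generic Graphons

Consider the homogeneous kernels on $[0,1]$ that are bounded by $M$ and satisfy $\mu_2^2>\mu_1$. In the $L^2$ metric they form a Baire space. The limiting error $e(W)=\lim_{\eta\downarrow0}\|W-W_\eta\|_2$ vanishes on a dense $G_\delta$ subset.

For density, mix $W$ slightly with the constant $M/2$, average over a fine partition into equal intervals, and perturb to a primitive model.

For the $G_\delta$ property, let $W'\to W$. By spectral projection, each KS eigenfunction of $W$ is an $L^2$ limit of uniformly bounded combinations of KS eigenfunctions of $W'$. Such limits are preserved by products and by applying the respective operators. Hence $e$ is upper semicontinuous, and its zero set is a $G_\delta$.

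## VI. Conclusions and Future Work

An eigenvalue below the KS threshold can still be learned, provided its eigenfunction is generated by functions that can be weakly recovered. For generic block models, this identifies the statistical threshold for learning and attains the conjectured computational one.

We have not determined the exact threshold for models that fail Assumption 1, or the behavior at the threshold itself. Computational hardness below the KS threshold remains a conjecture. A near-linear-time version of Theorem 2 would also be of interest.

## Appendix A: Proof of Theorem 1

We first show that the tree counts concentrate.

**Lemma 1.** *There is a constant $C=C(M,\varepsilon)$ such that the following holds for $n\ge2M$, $D\ge1$ and $0<x\le1$. Condition on the labels, on $G_1$ and on the seeds, and suppose $|E(G_1)|\le Mn$. Then*
$$\mathbb P\Big(|\widehat m_\tau-m_\tau|>x+C^{|\tau|}(n^{-1}+2^{-D})\Big)\le2\exp\Big(-\frac{nx^2}{(CD)^{2|\tau|}}\Big).$$

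*Proof.* Write $q=|\tau|$. Conditionally, the edges of $G_2$ are independent, with probabilities
$$p_{uv}=\mathbf 1\{u\ne v,\ uv\notin G_1\}\,\frac{\varepsilon W_n(u,v)}{n-(1-\varepsilon)W_n(u,v)}\le\frac Mn.$$
The weights $np_{uv}/\varepsilon$ are at most $2M$. Their average absolute difference from $W_n(u,v)$ is at most $5M^2/n$. At most a fraction $q^2/n$ of the maps $V(\tau)\to[n]$ are not injective. Replacing the edge weights one at a time shows that, without the degree restriction, (1) has mean within $C^q/n$ of $m_\tau$.

Given that a particular copy of $\tau$ is present, each of its vertices satisfies $\mathbb E\,2^{\deg}\le2^qe^M$. The degree restriction therefore changes the mean by at most $(2M)^q\,q\,2^{q-D}e^M$.

Changing one pair $uv$ affects only the copies through $u$ or $v$. At most $qD^{q-1}$ counted copies pass through any vertex. So (1) changes by at most $b=4qD^{q-1}/(n\varepsilon^{q-1})$.

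The edge exposure martingale thus has increments bounded by $b$ and total conditional variance at most $b^2\sum_{u<v}p_{uv}\le b^2Mn/2$. Freedman's inequality [21] bounds the probability of a deviation $x$ by $2\exp(-x^2/(b^2Mn+2bx/3))$, which gives the claim. ∎

The condition $|E(G_1)|\le Mn$ fails with exponentially small probability.

**The fitting step.** Write $\Phi=\Phi_K$, so that $\Sigma=\Phi^*\Phi$, and let
$$R=\Phi(\Sigma+I/K)^{-1}\Phi^*,\qquad H=(\Sigma+I/K)^{-1}B(\Sigma+I/K)^{-1}.$$
Then $0\preceq R\preceq I$ and $((R\otimes R)W_n)(u,v)=\varphi(u)^{\mathsf T}H\varphi(v)$.

From $K$ and $M$ one can compute an integer $J\ge3$, a tolerance $\beta>0$ and a grid with the following property. If all errors in step 2 are at most $\beta$, then
$$\delta_2\big(\widehat W,(R\otimes R)W_n\big)\le1/K.\tag{4}$$

To see this, note that $H$ is bounded in terms of $K$ and $M$. Since $\Sigma\succeq0$, we also have $\|\widehat H-H\|\le C_{K,M}\beta$ for small $\beta$. It therefore suffices to make $\widehat P$ close to the empirical law of $\varphi(v)$ in Wasserstein distance.

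Choose the grid so that rounding changes the moments of degree at most $J$ by at most $\beta$. The moments of $\widehat P$ are then within $3\beta$ of the true ones. Bernstein polynomials approximate all 1-Lipschitz functions on the cube that vanish at the origin, to any given accuracy, with computable bounds on the degree and coefficients. Kantorovich duality now gives (4), on choosing first $J$ and then $\beta$.

Let $K=K_n$ be the largest value for which $K$, $J$, $1/\beta$, the grid size and the time to compute them are all at most $\log\log\log n$. Then $K_n\to\infty$. The number of trees in step 2 and the factors $(CD)^{2|\tau|}$ are $n^{o(1)}$. Steps 2–5 therefore take polynomial time, and Lemma 1 gives
$$\max_\tau|\widehat m_\tau-m_\tau|\le n^{-1/2+o(1)}\tag{5}$$
with probability tending to one. So (4) also holds with probability tending to one.

**The approximation step.** Reachable functions form a linear space that contains $1$. This space is closed under products, because the features are. It is also closed under $T$. Indeed, $\|T_nx\|_\infty\le M\|x\|_\infty$, and Hoeffding's inequality with a union bound gives
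$$\|T_nh^X-(Th)^X\|_\infty=o_P(1)\tag{6}$$
for every bounded $h$. Hence every $h\in\mathcal A(F)$ is reachable.

The operator $(I-R)\Phi=K^{-1}\Phi(\Sigma+I/K)^{-1}$ has norm at most $1/(2\sqrt K)$. Since $K_n\to\infty$, every reachable $h$ satisfies
$$\|(I-R)h^X\|_n=o_P(1).\tag{7}$$

Given $\gamma>0$, choose a finite sum $V=\sum_ih_i\otimes h_i'$ with factors in $\mathcal A(F)$ such that $\|W-V\|_2\le\|W-W_F\|_2+\gamma$. Let $V_n(u,v)=V(X_u,X_v)$. The operator $I-R\otimes R$ is a contraction on $L^2([n]^2)$. By (7) and the law of large numbers for bounded U-statistics,
$$\|(I-R\otimes R)W_n\|_2\le\|W_n-V_n\|_2+o_P(1)=\|W-V\|_2+o_P(1).$$

Finally, $\delta_2(W_n,W)=o_P(1)$. For step kernels this follows from convergence of the block proportions, and the general case follows by $L^2$ approximation. Combining these bounds with (4) and letting $\gamma\to0$ proves the theorem. ∎

## Appendix B: Proof of Theorem 2(a)

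By Theorem 1, it suffices to prove that every $f\in F_\eta$ is reachable. Constants $C$ below depend only on $M$ and $\eta$.

**The filter.** The discs $\mathbb D_0$ and $\mathbb D_\pm$ are disjoint and symmetric under conjugation. Runge's theorem gives a fixed polynomial $p_0$ with rational coefficients such that $|p_0|\le0.1$ on $\mathbb D_0$ and $|p_0-1|\le0.1$ on $\mathbb D_\pm$. With $L=\lceil\log_2n\rceil$, let
$$a_L(w)=\sum_{i=L+1}^{2L+1}\binom{2L+1}iw^i(1-w)^{2L+1-i}.$$
For $|w|\le0.1$ we have $|a_L(w)|\le0.1\,(0.44)^L$. Also, $1-a_L(w)=a_L(1-w)$. Hence $p=a_L\circ p_0-a_L(p_0(0))$ satisfies (2).

**The cutoff.** Up to an event of vanishing probability, $Y$ is computed from a graph with $\mathrm{Poisson}(\nu)$ vertices and edge probabilities $U/\nu$, where $U=(1-\varepsilon)(\nu/n)W$. We compute moments in this model and write $T_U$ for the operator of $U$.

If $F_\eta$ is nonempty, then $[\sqrt{\mu_1},\sqrt{\mu_1}+\eta/2]\subset[1,M]$. This interval contains at least $M^2+1$ cells $[\rho,\rho+3\omega]$, whereas $T_U$ has at most $M^2$ eigenvalues of modulus at least one. One of these cells therefore satisfies
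$$\|T_U\|\le\rho^2,\qquad\text{no eigenvalue of }T_U\text{ has modulus in }(\rho,\rho+3\omega).\tag{8}$$
We use this cutoff, which may depend on $n$.

For large $n$ we have $\|T-T_U\|\le\eta/2$. The eigenvalue of $T_U$ at any $f\in F_\eta$ then lies in $\mathbb D_+\cup\mathbb D_-$. By (2),
$$p(T_U)f=(1+O(1/n))f.\tag{9}$$

**Lemma 2.** *Assume (8). For any functions with $|f|,|g|\le1$, let $Z=\sum_{u,v}g(X_u)Y_{uv}f(X_v)$. For large $n$,*
$$\mathbb EZ=\nu\langle g,p(T_U)f\rangle,\qquad\operatorname{Var}Z\le C\nu,\qquad\mathbb E\sum_{u,v}Y_{uv}^2\le C.$$

*Proof.* Let $\Gamma$ be a simple graph with $v(\Gamma)$ vertices and $e(\Gamma)$ edges, and let $\chi$ be a bounded function of its labels. The factorial moments of $N$ are powers of $\nu$. Summing over injective homomorphisms of $\Gamma$ into the random graph therefore gives
$$\mathbb E\sum_\iota\chi(X_\iota)=\nu^{v(\Gamma)-e(\Gamma)}\int\chi(x)\prod_{ab\in E(\Gamma)}U(x_a,x_b)\,dx.\tag{10}$$
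This gives $\mathbb EZ$. It also shows that vertex-disjoint pairs of paths contribute exactly $(\mathbb EZ)^2$ to $\mathbb EZ^2$.

*A contour bound.* For integers $r,j\ge0$ and points $\lambda_1,\dots,\lambda_j$ of the spectrum of $T_U$, expansion on a large circle gives
$$\sum_{\ell_1,\dots,\ell_j\ge0}c_{r+\ell_1+\dots+\ell_j}\prod_{i=1}^j\lambda_i^{\ell_i}=\frac1{2\pi\mathrm i}\oint\frac{p(z)}{z^{r+1}}\prod_{i=1}^j\frac z{z-\lambda_i}\,dz.$$
By (8), all poles lie inside the three discs, so we may integrate over their boundaries. There we have $|p|\le2$, $|z-\lambda_i|\ge\omega$ and $\rho+\omega\le|z|\le M+\omega$. Hence
$$\Big|\sum_{\ell_1,\dots,\ell_j\ge0}c_{r+\ell_1+\dots+\ell_j}\prod_i\lambda_i^{\ell_i}\Big|\le C^{j+1}(\rho+\omega)^{-r}.\tag{11}$$

*Intersecting pairs.* Let $P$ and $P'$ be directed self-avoiding paths with a common vertex. Their common vertices and edges form $q\ge1$ disjoint paths, which we call *pieces*. A piece may be a single vertex.

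The rest of each path consists of $q-1$ *inner arcs* of positive length, which join pieces, and two *end arcs*, possibly of length zero. The union $\Gamma$ of the two paths satisfies $v(\Gamma)-e(\Gamma)=2-q$.

Call an arc *long* if it has at least two edges. The *pattern* of the pair records:

- the lengths $t_1,\dots,t_q\ge0$ of the pieces, in their order along $P$;
- the order and directions in which $P'$ traverses the pieces;
- whether each arc has length zero, has length one, or is long.

For given $t_1,\dots,t_q$ there are at most $q!\,2^q3^{2q+2}$ patterns. The pattern and the lengths of the long arcs determine the pair up to isomorphism. Two inner arcs of length one cannot have the same endpoints, but this restricts only the pattern. Within a pattern, the lengths of the long arcs range freely over the integers $\ge2$.

Fix a pattern and put $t=\sum_it_i$. In (10), fix the labels on the pieces and integrate out all other labels. An arc of length at most one contributes a factor bounded by $M$. A long arc with $2+\ell$ edges contributes
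$$\langle U(x,\cdot),T_U^\ell\,U(y,\cdot)\rangle\qquad\text{or}\qquad\langle U(x,\cdot),T_U^\ell\,T_Uh\rangle.$$
The first form is for an inner arc with end labels $x,y$. The second is for an end arc, with $h\in\{f,g\}$.

By the spectral theorem, each of these equals $\int\lambda^\ell\,d\sigma(\lambda)$ for a signed measure $\sigma$ on the spectrum, of total variation at most $M^2$.

Now sum over the lengths of the long arcs of $P$, with weight $c_{\operatorname{length}(P)}$. Applying (11) with $j\le q+1$ and $r\ge t$ bounds the sum by $C^q(\rho+\omega)^{-t}$, uniformly in the fixed labels. The sum for $P'$ is a separate factor with the same bound. Integrating over the pieces then contributes
$$\prod_i\langle1,T_U^{t_i}1\rangle\le\rho^{2t}.$$
The total absolute contribution of all patterns with $q$ pieces is therefore at most
$$q!\,C^q\nu^{2-q}\sum_{t_1,\dots,t_q\ge0}\Big(\frac\rho{\rho+\omega}\Big)^{2t}\le q!\,(C')^q\nu^{2-q}.\tag{12}$$
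Only $q\le\deg p+1=O(\log n)$ occurs. So (12) sums to $O(\nu)$ over $q\ge1$, which proves the variance bound. It sums to $O(1)$ over $q\ge2$.

Finally, $\sum_{u,v}Y_{uv}^2$ is the sum over pairs of paths with the same first vertex and the same last vertex. This condition depends only on the pattern, so the pairs with $q\ge2$ contribute $O(1)$. If $q=1$, then $P=P'$. By (2) and Cauchy's estimate, $|c_\ell|\le n^{-1}(\rho+\omega)^{-\ell}$. These pairs thus contribute at most $\nu\sum_\ell c_\ell^2\rho^{2\ell}=O(1/n)$. ∎

**From the matrix to the seeds.** Let $f\in F_\eta$ have eigenvalue $\mu$, and scale it so that $|f|\le1$. Put $z=Yf^X$. Lemma 2 and (9) give $\|z\|_n=O_P(1)$, and
$$\langle g^X,z-f^X\rangle_n=o_P(1)\quad\text{for every bounded }g.$$
Let $V$ be a finite sum of products of bounded functions. The last display implies
$$\|T_n(z-f^X)\|_n\le\|W_n-V_n\|_2\,\|z-f^X\|_n+o_P(1).$$
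Since $\|W-V\|_2$ can be made arbitrarily small, the left side is $o_P(1)$. Now $\|T_nx\|_\infty\le Mn^{-1}\sum_v|x(v)|$. Applying $T_n$ once more and using (6) gives
$$\|T_n^2z-\mu^2f^X\|_\infty=o_P(1).\tag{13}$$

Given $\gamma>0$, choose $A$ such that $\sum_{u,v}Y_{uv}^2\le A^2$ with probability at least $1-\gamma/2$. On this event, write $z=\sum_j\alpha_je_j$. Then $|\alpha_j|\le A$, and the terms with $j>j_0$ have total norm at most $A/\sqrt{j_0}$. Moreover,
$$\frac1n\sum_v|e_j(v)-b\,s_{\rho,j,b}(v)|\le\frac{\|e_j\|_n^2}b=\frac1b.$$
It follows that
$$\Big\|T_n^2z-\sum_{j\le j_0}b\,\alpha_j\,T_n^2s_{\rho,j,b}\Big\|_\infty\le M^2A\Big(\frac1{\sqrt{j_0}}+\frac{j_0}b\Big).$$
Choose $j_0$ large and then $b$ large. Each $T_n^2s_{\rho,j,b}$ is a feature, the coefficients are bounded, and there are finitely many cutoffs. Together with (13), this shows that $f$ is reachable. ∎

## Appendix C: Proof of Theorem 2(b)

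Let $\tilde\pi$ be the empirical block proportions. We regard the features as elements of $L^2(\tilde\pi)$, on which $T_n$ is the operator of $(\tilde\pi,Q)$. Below, $\Delta$ denotes quantities of size $n^{-1/2+o(1)}$.

The block indicators are reachable. So for each $\gamma>0$ there is a constant $A$ such that, with probability at least $1-\gamma$ for large $n$, every unit vector $x\in L^2(\tilde\pi)$ is within $1/2$ of some $\Phi\alpha$ with $\|\alpha\|_2\le A$. This gives $\|\Phi^*x\|\ge1/(2A)$. Hence, with probability tending to one, $\Sigma$ has rank $k$ and its $k$th eigenvalue is at least $1/K_n$. The remaining statements also hold with probability tending to one.

By (5), exactly $k$ eigenvalues of $\widehat\Sigma$ exceed $n^{-1/4}$, which identifies $k$. Scale the corresponding eigenvectors to form a matrix $S$ with $S^{\mathsf T}\widehat\Sigma S=I_k$ and $\|S\|^2\le2K_n$. The map $\Psi=\Phi S$ satisfies $\Psi^*\Psi=I+O(\Delta)$. It is therefore within $O(\Delta)$ of an isometry $\Psi_0:\mathbb R^k\to L^2(\tilde\pi)$.

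We now use simultaneous diagonalization, as in [22]. Let $\psi_i$ be the columns of $\Psi$, and draw an independent standard Gaussian vector $\zeta\in\mathbb R^k$. Estimate the matrix $(\langle\psi_i\psi_j,\Psi\zeta\rangle)_{ij}$ from the third moments of the features. By (5), the estimate is within $O(\Delta)$ of
$$\Psi_0^*\operatorname{diag}(\Psi_0\zeta)\,\Psi_0.$$
The eigenvalues of this matrix are independent $N(0,1/\tilde\pi_a)$ variables, so their gaps exceed $1/\log n$. The unit eigenvectors $v_a$ of the estimate thus satisfy, after relabeling,
$$\Psi v_a=\pm\mathbf 1_a/\sqrt{\tilde\pi_a}+O(\Delta).$$

Let $w_a$ be the estimate of $\langle1,\Psi v_a\rangle$, so that $w_a=\pm\sqrt{\tilde\pi_a}+O(\Delta)$ with the same sign. Return
$$\widehat\pi_a=w_a^2,\qquad\widehat Q_{ab}=\frac{v_a^{\mathsf T}S^{\mathsf T}\widehat BSv_b}{w_aw_b}.$$
Since $\langle\mathbf 1_a,T_n\mathbf 1_b\rangle=\tilde\pi_a\tilde\pi_bQ_{ab}$ and $\tilde\pi-\pi=O_P(n^{-1/2})$, both errors are $O(\Delta)$. ∎

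## Appendix D: Proof of Theorem 3

### Part (a)

Take $\varepsilon=1-t$, so that under $\theta$ the graph $G_1$ has the law of $(\pi,tQ)$. Use a single seed $s$, obtained by applying a nearly optimal weak recovery estimator to $G_1$. For some $c>0$ and all large $n$, its block averages lie with probability at least $c$ in the compact set
$$\mathcal H=\{h\in[-1,1]^k:\max h-\min h\ge c\}.$$
Under any $\theta'=(\pi',Q')\in\Theta$, the moment $m_\tau$ is a fixed polynomial in the empirical proportions, $Q'$ and $\bar s$. Write $m_\tau(\theta',h)$ for its value at $(\pi',Q',h)$.

**Identifiability.** Suppose that $h\in\mathcal H$ and that $m_\tau(\theta,h)=m_\tau(\theta',h')$ for every $\tau$. We claim that $\theta'$ is a relabeling of $\theta$.

If $\theta$ is not homogeneous, the feature $T1$ is nonconstant. Otherwise the feature $Th$ is nonconstant, because $T$ is invertible and preserves the constants. By primitivity, the features $\varphi_\tau$ of $(\theta,h)$ span $\mathbb R^k$.

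Let $\varphi'_\tau$ be the features of $(\theta',h')$. Inner products of features are tree moments. The map $\sum\alpha_\tau\varphi_\tau\mapsto\sum\alpha_\tau\varphi'_\tau$ is therefore a well-defined isometry from $L^2(\pi)$ to $L^2(\pi')$. It preserves products and intertwines the two operators.

This map sends the $k$ block indicators to nonzero idempotents whose pairwise products vanish. These must be the $k$ block indicators of $\theta'$. The identities $\pi_a=\langle\mathbf 1_a,\mathbf 1_a\rangle$ and $\pi_a\pi_bQ_{ab}=\langle\mathbf 1_a,T\mathbf 1_b\rangle$ now prove the claim.

**A test.** Fix $\theta'\in\Theta$ that is not a relabeling of $\theta$. By the claim and compactness, there are a finite set of trees and a $\beta>0$ such that
$$\max_\tau|m_\tau(\theta,h)-m_\tau(\theta',h')|\ge3\beta\qquad\text{for all }h\in\mathcal H,\ h'\in[-1,1]^k.$$
Let $\mathcal E$ be the event that, for some $h\in\mathcal H$, all of these trees satisfy $|\widehat m_\tau-m_\tau(\theta,h)|\le\beta$.

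Take $D$ to be a large constant. Lemma 1 and concentration of the block proportions apply under both models. Under each, $\widehat m_\tau$ is within $\beta$ of that model's moment at $\bar s$, except with exponentially small probability. Therefore
$$P_\theta(\mathcal E)\ge c-o(1),\qquad P_{\theta'}(\mathcal E)\le e^{-c'n}$$
for some $c'>0$. The data processing inequality gives
$$\mathrm{KL}(P_\theta\|P_{\theta'})\ge P_\theta(\mathcal E)\log\frac1{P_{\theta'}(\mathcal E)}-\log2\ge c(\theta')\,n\tag{14}$$
for large $n$, with $c(\theta')>0$.

**The likelihood.** Let $\Lambda=\log P_\theta(G)-\log P_{\theta'}(G)$. Adding an edge multiplies each likelihood by a factor in $[1/(Mn),2M/n]$. It therefore changes $\Lambda$ by at most $\log(2M^2)$.

Generate $G$ from the labels and one uniform variable per pair. Resampling a label changes a number of edges that has bounded second moment. Resampling a pair variable changes one edge, with probability at most $2M/n$. The Efron–Stein inequality gives $\operatorname{Var}_\theta\Lambda=O(n)$. By (14), $\Lambda\ge c(\theta')n/2$ with probability tending to one.

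For each fixed labeling, the log-likelihood is Lipschitz on $\Theta$ with constant $C(n+|E(G)|)$. The same then holds after summing the likelihood over labelings. So, with probability tending to one, every parameter in a fixed neighborhood of $\theta'$ has smaller likelihood than $\theta$.

For any $\gamma>0$, finitely many such neighborhoods cover the parameters at distance at least $\gamma$ from all relabelings of $\theta$. This proves (a).

### Part (b)

Under $(\pi,tQ)$, the indicator of the isolated vertices has block averages tending to $e^{-t(Q\pi)_a}$. Hence $\theta$ is homogeneous.

Every path seed has asymptotically constant block averages under $(\pi,tQ)$. By homogeneity, every fixed feature is then asymptotically constant. Theorem 2(a), applied with a larger $M$, shows that $(\pi,tQ)$ has no nonconstant eigenfunction above the KS threshold. Therefore
$$\mu_2^2\le d/t.\tag{15}$$

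Fix $\lambda\in(0,1]$. A sample from $\theta^\lambda$ can be obtained from a sample from $(\pi,tQ)$, with the same labels. First keep each edge with probability $1/t$. Then, with probability $1-\lambda$, replace each pair by an independent $\mathrm{Bernoulli}(d/n)$ variable. Hence $\operatorname{rec}_n(\theta^\lambda)\to0$.

We now follow the truncation argument of [18]. Let $1,f_2,\dots,f_k$ be an orthonormal eigenbasis of $T$. For labelings $x$ and $x'$, set
$$S_{ij}=n^{-1/2}\sum_vf_i(x_v)f_j(x'_v),\qquad2\le i,j\le k,$$
and let $\|S\|$ be the Frobenius norm.

If $x'$ is a posterior sample, then $f_j(x'_v)$ is a bounded estimator. With $x$ the true labeling, it follows that $\|S\|=o_P(\sqrt n)$. Given $G$, these two labelings are independent posterior samples.

Fix $\gamma>0$. Let $\mathcal G$ be the set of graphs for which two independent posterior samples satisfy $\|S\|\le\gamma\sqrt n$ with probability at least $1/2$. Then $P_{\theta^\lambda}(\mathcal G)\to1$.

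Let $P_0$ be the Erdős–Rényi law with edge probability $d/n$. Write $L=dP_{\theta^\lambda}/dP_0$, and let $L_x$ be the likelihood ratio given the labeling $x$. By the definition of $\mathcal G$,
$$\mathbb E_0[L^2\mathbf 1_{\mathcal G}]\le2\,\mathbb E_{x,x'}\big[\mathbf 1\{\|S\|\le\gamma\sqrt n\}\ \mathbb E_0L_xL_{x'}\big],$$
where $x$ and $x'$ are now independent samples from the prior.

Put $\widetilde Q=\lambda\sum_{i\ge2}\mu_if_i\otimes f_i$, and fix $1/t<\kappa<\kappa'<1$. By (15), for large $n$,
$$\begin{aligned}\mathbb E_0L_xL_{x'}&=\prod_{u<v}\Big(1+\frac{\widetilde Q(x_u,x_v)\widetilde Q(x'_u,x'_v)}{d(n-d)}\Big)\\&\le C\exp\Big(\frac{n\mu_2^2\|S\|^2}{2d(n-d)}\Big)\le Ce^{\kappa\|S\|^2/2}.\end{aligned}$$

Under the prior, $S$ is a normalized sum of i.i.d. bounded vectors with mean zero and identity covariance. For small $\gamma$, Bernstein's inequality on a fine finite net of the unit sphere gives
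$$\mathbb P(\|S\|>y)\le Ce^{-\kappa'y^2/2},\qquad0\le y\le\gamma\sqrt n.$$
Integrating yields $\mathbb E_0[L^2\mathbf 1_{\mathcal G}]\le C_0$ for large $n$, with $C_0$ independent of $\lambda$.

By the Cauchy–Schwarz inequality, events whose $P_{\theta^\lambda}$-probability tends to one have $P_0$-probability at least $1/C_0-o(1)$. Distinct values of $\lambda$ give inequivalent models, since the kernels have different $L^2$ norms. An estimator consistent at more than $C_0$ of them would produce more than $C_0$ disjoint events of this kind, which is impossible. ∎
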